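\documentclass{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Cl}{\mathcal C\!\ell}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tq}{\widetilde q}
\newcommand{\tchi}{\widetilde\chi}

\begin{document}

\title{Spin Hurwitz numbers from a single polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

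\begin{abstract}
Gunningham's formula expresses the spin Hurwitz numbers of a surface of any
genus and parity, with any odd ramification, in terms of Schur $Q$-functions.
Its earlier proofs rest on a gluing law, obtained either from an extended
topological field theory or from analysis on degenerating curves. We give a
short proof that needs no gluing law. Cutting the base open into one polygon
turns the signed count of covers into one coefficient of a product in the
Sergeev algebra, and a change of basis evaluates this product. The existence
of Gunningham's field theory is then deduced from the formula.
\end{abstract}

\maketitle

The classical way to count branched covers of a surface takes two steps. One
writes the count as the coefficient of $1$ in a product in $\C[S_n]$, with a
sum of commutators for each handle and a class sum for each branch point. One
then evaluates each factor on each block of $\C[S_n]$.

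If the surface $\Sigma$ has a spin structure and all ramification is odd, each
cover $\tS$ has a parity $p(\tS)\in\F_2$. Counting with the sign
$(-1)^{p(\tS)}$ gives the \emph{spin Hurwitz numbers}. We show that the same
two steps compute them, once $\C[S_n]$ is replaced by the Sergeev algebra.
This proves the following theorem of Gunningham \cite{G}, in which $\SP(n)$ is
the set of partitions $\bnu=(\nu_1>\dots>\nu_{\ell(\bnu)})$ of $n$ into
distinct parts.

\begin{theorem}\label{unramified}
For a closed connected spin surface $\Sigma$, the signed count of unramified
covers of degree $n$ equals
\[
2^{-n\chi(\Sigma)/2}\sum_{\bnu\in\SP(n)}(-1)^{p(\Sigma)\ell(\bnu)}
\left(\frac{d(\bnu)}{n!}\right)^{\chi(\Sigma)},
\]
where
\[
d(\bnu)=2^{n-\ell(\bnu)/2}\,\frac{n!}{\prod_i\nu_i!}\,
\prod_{i<j}\frac{\nu_i-\nu_j}{\nu_i+\nu_j}.
\]
\end{theorem}

We prove the full statement, with arbitrary odd ramification, as
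Theorem~\ref{formula}.

Eskin, Okounkov and Pandharipande \cite{EOP} defined these numbers and found
the formula for the odd torus. We know of two proofs in general. Gunningham
\cite{G} constructs a fully extended spin topological quantum field theory
(TQFT) for the parity, averages it over covers by a $2$-categorical path
integral, and identifies the ramification classes by means of open-closed
cobordisms. Lee \cite{Lee} treats the sphere using \cite[Theorem~1]{EOP},
takes the odd torus from \cite[Theorem~2]{EOP}, and reaches the other surfaces
through the gluing theorem of Lee and Parker \cite{LP}, which is proved by
degeneration and geometric analysis.

Our tool is an identity in the Sergeev algebra $\cY_n=\Cl_n\rtimes S_n$. This
superalgebra has a basis $\cB$ of monomials $\eta_I\sigma$, with
$I\subseteq\{1,\dots,n\}$ and $\sigma\in S_n$ (see Section~\ref{sergeev}).
Write $\tau$ for the coefficient of $1$ and $|x|$ for the degree of $x$. For
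$u,v\in\F_2$ and a partition $\bmu$ of $n$ into odd parts, put
\begin{align*}
H_{u,v}&=\sum_{x,y\in\cB}(-1)^{|x||y|+u|y|+v|x|}\,xyx^{-1}y^{-1},\\
\Delta_\bmu&=2^{-\ell(\bmu)}\sum_{\gamma\text{ of cycle type }\bmu}\ \sum_I
\eta_I\,\gamma\,\eta_I^{-1}.
\end{align*}

\begin{theorem}\label{trace}
Let $\Sigma$ be a closed connected spin surface of genus $g$, with quadratic
form $q$ and a standard system of loops $a_1,b_1,\dots,a_g,b_g$. Its spin
Hurwitz number with ramification profiles $\bmu^1,\dots,\bmu^k$ equals
\[
\frac{2^{\tchi/2}}{2^n\,n!}\;
\tau\Bigl(\,\prod_{i=1}^g H_{q(a_i),q(b_i)}\prod_{j=1}^k\Delta_{\bmu^j}\Bigr),
\]
where $\tchi=n\chi(\Sigma)+\sum_j(\ell(\bmu^j)-n)$ is the Euler characteristic
of the covers.
\end{theorem}

Once this is known, the formula follows by computing two scalars. The whole
argument quotes only Johnson's description of $q$ and the classical
representation theory of $\cY_n$, both of which the earlier proofs also use.
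It treats all genera and both parities at once, and it involves neither
cobordism categories nor analysis.

The closest earlier work is \cite{EOP}. From it we take the use of a Gauss sum
for the parity, and the observation that the double points created by
projecting a curve behave like anticommutations of Clifford generators.
Proposition~\ref{word} below is a cochain form of \cite[Theorem~1]{EOP}. We
prove it with one chord diagram, in place of auxiliary double covers and a
decomposition into tubes and pairs of pants. The step that removes the gluing
law is to absorb the spin structure of the base into $H_{u,v}$ and to evaluate
this element directly. The change of basis used for this is modelled on
Snyder's proof of Mednykh's formula \cite{Sn}. Handle elements of this kind
occur in the spin state sums of Barrett and Tavares \cite{BT}, and a signed
Mednykh formula is stated in \cite{IT} as a consequence of \cite{G}. An older
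description of the parity by lifts of the monodromy, which we do not use, is
due to Serre \cite{Se}.

\subsection*{Outline of the paper}
Section~\ref{prelim} records the two classical inputs and states the results
in full. Section~\ref{parity} proves Theorem~\ref{trace}, and
Section~\ref{evaluation} completes the proof of the formula. In
Section~\ref{tqft} we reverse the logic of \cite{G} and obtain the extended
TQFT from the formula. That section also uses the two-dimensional spin
cobordism hypothesis; nothing else depends on it.

\section{Preliminaries and Main Results}\label{prelim}

\subsection{Spin structures and quadratic forms}
Homology and cohomology have coefficients in $\F_2$. Let $S$ be a closed
oriented surface, possibly disconnected, and let $US$ be its circle bundle of
tangent directions. A spin structure is a class $\xi\in H^1(US)$ that is
nonzero on every fibre.

By a \emph{curve} $L$ we mean an immersed closed oriented $1$-manifold whose
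only singularities are transverse double points. We write $\vec L\subset US$
for its tangent lift, $\#L$ for its number of circles, and $N(L)$ for its
number of double points. Johnson \cite{Jo} shows that there is a function
$q\colon H_1(S)\to\F_2$ with
\[
q(h+h')=q(h)+q(h')+h\cdot h',\qquad
q(L)=\xi(\vec L)+\#L\quad\text{for embedded }L.
\]
The \emph{parity} of $S$ is the Arf invariant $p(S)=\sum_i q(a_i)q(b_i)$,
where $a_i,b_i$ is any symplectic basis of $H_1(S)$.

Since $st+ut+vs=(s+u)(t+v)+uv$ in $\F_2$, we have
\begin{equation}\label{four}
\sum_{s,t\in\F_2}(-1)^{st+ut+vs}=2(-1)^{uv}.
\end{equation}
Taking the product over a symplectic basis gives the Gauss sum
\begin{equation}\label{gauss}
\sum_{h\in H_1(S)}(-1)^{q(h)}=2^{\frac12\dim H_1(S)}\,(-1)^{p(S)}.
\end{equation}

\subsection{Spin Hurwitz numbers}
Fix a closed connected spin surface $\Sigma$ with marked points
$o_1,\dots,o_k$. Let $\OP(n)$ be the set of partitions of $n$ into odd parts,
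and fix $\bmu^1,\dots,\bmu^k\in\OP(n)$. A \emph{cover} is a branched covering
$\pi\colon\tS\to\Sigma$ of degree $n$ that has profile $\bmu^j$ over $o_j$ and
is unramified elsewhere. The surface $\tS$ may be disconnected.

The spin structure pulls back away from the marked points, and it extends to
$\tS$ because the ramification is odd. Let $q$ and $\tq$ be the quadratic
forms of $\Sigma$ and $\tS$. As observed in \cite[\S1.2]{EOP}, they are
related as follows.

\begin{lemma}\label{double}
Let $L\subset\tS$ be an embedded curve such that $\pi L$ is a curve avoiding
the marked points. Then $\tq(L)=q(\pi L)+N(\pi L)$.
\end{lemma}

\begin{proof}
Resolve a double point of a curve $K$ compatibly with the orientation. This
changes both $\#K$ and $N(K)$ by one. It preserves the homology classes of $K$
and $\vec K$, as the change takes place over a small disc and within a
half-circle of tangent directions. Hence $q(K)=\xi(\vec K)+\#K+N(K)$ for every
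curve $K$. The first two terms on the right are the same for $L$ and for
$\pi L$.
\end{proof}

\begin{definition}
The \emph{spin Hurwitz number} is the following sum over isomorphism classes
of covers:
\[
\cH_n(\Sigma;\bmu^1,\dots,\bmu^k)=\sum\frac{(-1)^{p(\tS)}}{\#\Aut(\tS/\Sigma)}.
\]
\end{definition}

Let $Q_\bnu$ denote the Schur $Q$-function and $p_\bmu$ the product of power
sums. The families $(Q_\bnu)_{\bnu\in\SP(n)}$ and $(p_\bmu)_{\bmu\in\OP(n)}$
are bases of the same space \cite[III.8]{Mac}. We may therefore define an
invertible matrix $(f^\bnu_\bmu)$ by
\begin{equation}\label{fdef}
Q_\bnu=2^{\ell(\bnu)/2}\,\frac{d(\bnu)}{n!}
\sum_{\bmu\in\OP(n)}2^{\ell(\bmu)-n}f^\bnu_\bmu\,p_\bmu .
\end{equation}

\begin{theorem}[The spin Hurwitz formula \cite{G}]\label{formula}
The number $\cH_n(\Sigma;\bmu^1,\dots,\bmu^k)$ equals
\[
2^{(\sum_j(\ell(\bmu^j)-n)-n\chi(\Sigma))/2}
\sum_{\bnu\in\SP(n)}(-1)^{p(\Sigma)\ell(\bnu)}
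\Bigl(\prod_{j=1}^k f^\bnu_{\bmu^j}\Bigr)
\left(\frac{d(\bnu)}{n!}\right)^{\chi(\Sigma)}.
\]
\end{theorem}

\begin{remark}
The $f^\bnu_\bmu$ are the central characters of the Sergeev group, as in
\cite{EOP}, in \cite{Lee}, and in the proof given in \cite{G}; see
\eqref{central} below. The expansion of $Q_\bnu$ displayed in the arXiv text
of \cite{G} lacks the factor $2^{\ell(\bmu)-n}$ of \eqref{fdef}.
Example~\ref{three} shows that this factor is needed.
\end{remark}

\subsection{The Sergeev algebra}\label{sergeev}
The Clifford algebra $\Cl_n$ has odd generators $\eta_1,\dots,\eta_n$ that
anticommute with each other and square to $1$. The algebra $\cY_n$ is obtained
by adjoining the permutations $\sigma\in S_n$ in even degree, with
$\sigma\eta_t=\eta_{\sigma(t)}\sigma$.

Let $\eta_I$ be the product of the $\eta_t$, $t\in I$, in increasing order.
Then $\eta_I^{-1}$ is the same product in decreasing order. The basis
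$\cB=\{\eta_I\sigma\}$ has $D=2^nn!$ elements, and $\pm\cB$ is a group. It
follows that
\begin{equation}\label{regular}
\tau(y)=D^{-1}\cdot(\text{trace of left multiplication by $y$ on $\cY_n$}).
\end{equation}

We quote the standard description of the representations of $\cY_n$. Let
$z_\bmu$ be the order of the centralizer in $S_n$ of a permutation of cycle
type $\bmu$. The matrix algebra $\Mat_r$ is placed in even degree.

\begin{proposition}[\cite{Sg,Joz}; see also {\cite[\S\S2--3]{WW}}]
\label{classical}
The superalgebra $\cY_n$ is a product of simple superalgebras $\cY^\bnu$,
$\bnu\in\SP(n)$. Let $V^\bnu$ be the simple supermodule of $\cY^\bnu$, and let
$\epsilon\in\{0,1\}$ be the residue of $\ell(\bnu)$ modulo $2$. Then
$\cY^\bnu=\mathrm{End}(V^\bnu)$ if $\epsilon=0$, and
$\cY^\bnu\cong\Mat_r\otimes\Cl_1$ with $2r=\dim V^\bnu$ if $\epsilon=1$.
Moreover
\[
\dim V^\bnu=2^{\epsilon/2}d(\bnu),\qquad
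Q_\bnu=2^{(\ell(\bnu)-\epsilon)/2}\sum_{\bmu\in\OP(n)}
z_\bmu^{-1}\zeta^\bnu_\bmu\,p_\bmu,
\]
where $\zeta^\bnu_\bmu$ is the trace on $V^\bnu$ of a permutation of cycle
type $\bmu$.
\end{proposition}

The even and odd parts of $V^\bnu$ have the same dimension $r$, because
$\eta_1$ is invertible. For $\epsilon=0$ this gives
$\cY^\bnu\cong\Mat_r\otimes\Cl_2$. So in both cases, with $m=2-\epsilon$,
\begin{equation}\label{block}
\cY^\bnu\cong\Mat_r\otimes\Cl_m,\qquad m\equiv\ell(\bnu)\bmod 2,\qquad
2^mr^2=d(\bnu)^2 .
\end{equation}
Comparing the two expansions of $Q_\bnu$ gives
\begin{equation}\label{central}
f^\bnu_\bmu=2^{n-\ell(\bmu)}\,\frac{n!}{z_\bmu}\cdot
\frac{\zeta^\bnu_\bmu}{\dim V^\bnu}.
\end{equation}

\subsection{Spin TQFT}
A \emph{spin TQFT} will mean a symmetric monoidal functor from the
$2$-category of spin cobordisms of dimension at most $2$ to the $2$-category
of complex superalgebras, bimodules and even bimodule maps. Let $S^1_{ap}$ be
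the spin circle that bounds a disc and $S^1_{per}$ the other one. The second
theorem of \cite{G} will be deduced from Theorem~\ref{formula}.

\begin{theorem}[The spin Hurwitz theory \cite{G}]\label{theory}
For every $n\geq1$ there is a spin TQFT $Z_n$ with the following values.
\begin{itemize}
\item $Z_n(pt)=\cY_n$.
\item $Z_n(S^1_{ap})$ is the supercentre of $\cY_n$. It is even, with a basis
$\delta_\bmu$ indexed by $\OP(n)$.
\item $Z_n(S^1_{per})$ is the quotient of $\cY_n$ by the span of the
supercommutators. It has a basis indexed by $\SP(n)$, in which $\bnu$ has
degree $\ell(\bnu)\bmod2$.
\item The surface $\Sigma$ with $k$ discs removed, as a cobordism
$(S^1_{ap})^{\sqcup k}\to\emptyset$, sends
$\delta_{\bmu^1}\otimes\dots\otimes\delta_{\bmu^k}$ to
$\cH_n(\Sigma;\bmu^1,\dots,\bmu^k)$.
\end{itemize}
\end{theorem}

\section{The Parity of a Cover}\label{parity}

This section proves Theorem~\ref{trace}. We may assume $k\geq1$, since a
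marked point with profile $(1^n)$ does not change $\cH_n$, and
$\Delta_{(1^n)}=1$.

\subsection{Chord diagrams}

\begin{lemma}\label{chords}
Let points on the boundary of a disc have colours
$s_1,\dots,s_l\in\{1,\dots,n\}$, listed in order around the boundary. If some
colour occurs an odd number of times, then
$\tau(\eta_{s_1}\cdots\eta_{s_l})=0$. Otherwise, join the first and second
points of each colour by a chord, then the third and fourth, and so on. Chords
of the same colour are disjoint, and
\[
\eta_{s_1}\cdots\eta_{s_l}=(-1)^N,
\]
where $N$ is the number of pairs of chords that cross.
\end{lemma}

\begin{proof}
The product is $\pm\eta_I$, where $I$ is the set of colours occurring an odd
number of times. This gives the first claim. Now take any chord. No point
between its ends has its colour, so it meets no chord of that colour, and
cancelling its two letters costs one sign for each point between them. Modulo
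$2$, the number of these points is the number of chords crossing the given
one. Delete the chord and use induction.
\end{proof}

\subsection{Cutting the surface}
Let $o$ be the base point of the loops $a_i,b_i$, which we take to avoid the
marked points. Choose arcs $c_j$ from $o$ to $o_j$ so that cutting along all
of $a_i,b_i,c_j$ leaves a polygon $P$. Its boundary, read from a corner $*$,
is
\[
\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}\ \prod_{j=1}^k c_jc_j^{-1}.
\]
Paths along $\partial P$ are understood to pass the corners $o_j$ through the
interior of $P$.

Given a cover, number its points over $o$ by $1,\dots,n$. The \emph{monodromy}
of a loop at $o$ is the permutation sending the end of each lift to its start.
With this convention, the monodromy of a concatenation is the product of the
monodromies in the order written. Let $\alpha_i$ and $\beta_i$ be the
monodromies of $a_i$ and $b_i$, and let $\gamma_j$ be that of the path
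$c_jc_j^{-1}$ around $o_j$. As usual, numbered covers correspond to tuples of
permutations with
\begin{equation}\label{relation}
\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_j\gamma_j=1,
\qquad\gamma_j\text{ of cycle type }\bmu^j,
\end{equation}
and each cover arises from $n!/\#\Aut(\tS/\Sigma)$ tuples.

Fix such a tuple. The cell structure of $\Sigma$ lifts to $\tS$. The faces are
$P_1,\dots,P_n$, where $P_s$ is the copy of $P$ whose corner $*$ is the point
$s$. Each edge $e$ of $\Sigma$ has lifts $e^1,\dots,e^n$, where $e^t$ starts
at the point $t$. There are $n_0=n+\sum_j\ell(\bmu^j)$ vertices.

A cellular $1$-cochain $\omega$ on $\tS$ is a set of edges. It amounts to a
list of arbitrary subsets $A_i,B_i,C_j\subseteq\{1,\dots,n\}$, recording which
lifts of $a_i,b_i,c_j$ belong to $\omega$. Define
\begin{align*}
W(\omega)&=\prod_i\bigl(\eta_{A_i}\alpha_i\cdot\eta_{B_i}\beta_i\cdot
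\alpha_i^{-1}\eta_{A_i}^{-1}\cdot\beta_i^{-1}\eta_{B_i}^{-1}\bigr)
\prod_j\bigl(\eta_{C_j}\gamma_j\eta_{C_j}^{-1}\bigr),\\
\theta(\omega)&=\sum_i\bigl(|A_i||B_i|+q(a_i)|B_i|+q(b_i)|A_i|\bigr).
\end{align*}
For a cocycle $\omega$, write $\tq(\omega)$ for the value of $\tq$ on the
Poincar\'e dual class.

\begin{proposition}\label{word}
We have
\[
(-1)^{\theta(\omega)}\,\tau(W(\omega))=
\begin{cases}
(-1)^{\tq(\omega)}&\text{if $\omega$ is a cocycle,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Choose points $e(1),\dots,e(n)$, in this order, in the interior of each edge
$e$ of $\Sigma$. For each $e^t\in\omega$, put a dot at the two points of
$\partial P$ over $e(t)$. Since $\eta_I^{-1}$ is $\eta_I$ written backwards,
the Clifford generators in the word $W(\omega)$ correspond, in order, to the
dots met on going around $\partial P$ from $*$. A dot over $e(t)$ corresponds
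to a letter $\eta_t$.

Move all the permutations in $W(\omega)$ to the right, where they cancel by
\eqref{relation}. A letter $\eta_t$ becomes $\eta_{\sigma(t)}$, where $\sigma$
is the product of the permutations to its left. Give its dot the colour
$\sigma(t)$.

This colour is the number of a face. The dot lies on a side of $P$ over some
edge $e$. That copy of $e$ starts at the first corner of the side if the side
reads $e$, and at the last corner if it reads $e^{-1}$. In both cases, the
position of the permutations in $W(\omega)$ shows that $\sigma$ is the
monodromy along $\partial P$ from $*$ to this corner. So the face in which
this corner is the point $t$, and this side is $e^t$, is $P_{\sigma(t)}$.

Thus the dots of colour $s$ correspond to the sides of $P_s$ that lie on edges
of $\omega$. In particular, $\omega$ is a cocycle exactly when every colour
occurs an even number of times. If it is not a cocycle, Lemma~\ref{chords}
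gives $\tau(W(\omega))=0$.

Suppose that $\omega$ is a cocycle. Regard $P$ as a disc, draw the chords of
Lemma~\ref{chords}, and lift those of colour $s$ to $P_s$. The lifts are
disjoint arcs. They join up to an embedded curve $L\subset\tS$ that crosses
each $e^t\in\omega$ once, over $e(t)$, and meets no other edge. So $L$ is
Poincar\'e dual to $\omega$. After smoothing and a small perturbation, $\pi L$
is a curve whose double points are the crossings of the chords. By
Lemma~\ref{chords},
\[
W(\omega)=(-1)^{N(\pi L)}.
\]
The curve $\pi L$ crosses $a_i$ in $|A_i|$ points and $b_i$ in $|B_i|$ points.
Its class is therefore $\sum_i(|B_i|a_i+|A_i|b_i)$, and so
$q(\pi L)=\theta(\omega)$. Now apply Lemma~\ref{double}.
\end{proof}

\subsection{Proof of Theorem~\ref{trace}}
Every class in $H^1(\tS)$ is represented by $2^{n_0-\dim H^0(\tS)}$ cocycles,
and $\tchi=2\dim H^0(\tS)-\dim H^1(\tS)$. Proposition~\ref{word} and
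\eqref{gauss} therefore give
\[
\sum_\omega(-1)^{\theta(\omega)}\tau(W(\omega))
=2^{n_0-\tchi/2}\,(-1)^{p(\tS)}.
\]
Sum this over the tuples \eqref{relation}. The right side becomes
$2^{n_0-\tchi/2}\,n!\,\cH_n$.

On the left we may also include the tuples with the correct cycle types whose
product is not $1$. For these, $W$ is a signed monomial with a nontrivial
permutation, so $\tau(W)=0$. The elements $\eta_{A_i}\alpha_i$ and
$\eta_{B_i}\beta_i$ now run independently over $\cB$, and the left side
becomes
\[
2^{\sum_j\ell(\bmu^j)}\,
\tau\Bigl(\prod_iH_{q(a_i),q(b_i)}\prod_j\Delta_{\bmu^j}\Bigr).
\]
As $n_0=n+\sum_j\ell(\bmu^j)$, the theorem follows. \qed

\section{Spin Hurwitz Numbers}\label{evaluation}

\subsection{Branch points and handles}
We compute the factors in Theorem~\ref{trace} on each block.

\begin{lemma}\label{branch}
The component of $\Delta_\bmu$ in $\cY^\bnu$ is the scalar $f^\bnu_\bmu$.
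\end{lemma}

\begin{proof}
For any one permutation $\gamma$ of cycle type $\bmu$ we have
$\Delta_\bmu=2^{-\ell(\bmu)}z_\bmu^{-1}\sum_{x\in\cB}x\gamma x^{-1}$. This
element is even and commutes with the group $\pm\cB$, so its component in
$\Mat_r\otimes\Cl_m$ is a scalar. Take the trace on $V^\bnu$ and use
\eqref{central}.
\end{proof}

\begin{lemma}\label{handle}
The component of $H_{u,v}$ in $\cY^\bnu$ is the scalar
$(-1)^{uv\ell(\bnu)}(D/d(\bnu))^2$.
\end{lemma}

\begin{proof}
For the symmetric bilinear form $\tau(xy)$, the basis dual to $\cB$ is given
by $x^\vee=x^{-1}$. The tensor $\sum_x x\otimes x^\vee$ does not depend on the
basis. Hence
\[
H_{u,v}=\sum_{x,y}(-1)^{|x||y|+u|y|+v|x|}\,xyx^\vee y^\vee
\]
for \emph{every} homogeneous basis of $\cY_n$. Use a union of bases of the
blocks. Only pairs $x,y$ in the same block contribute.

In $\cY^\bnu=\Mat_r\otimes\Cl_m$ take the basis $E_{ij}\eta_I$, with $E_{ij}$
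the matrix units. Left multiplication by $E_{ij}\eta_I$ has trace $2^mr$ if
$i=j$ and $I=\emptyset$, and trace $0$ otherwise. By \eqref{regular},
\[
(E_{ij}\eta_I)^\vee=\frac{D}{2^mr}\,E_{ji}\eta_I^{-1}.
\]
We also have
\[
\sum_{i,j,i',j'}E_{ij}E_{i'j'}E_{ji}E_{j'i'}=\sum_iE_{ii}=1,\qquad
\eta_I\eta_J\eta_I^{-1}\eta_J^{-1}=(-1)^{|I||J|+|I\cap J|}.
\]
So the component of $H_{u,v}$ is
\[
\Bigl(\frac{D}{2^mr}\Bigr)^2\sum_{I,J\subseteq\{1,\dots,m\}}
(-1)^{|I\cap J|+u|J|+v|I|}
=\Bigl(\frac{D}{2^mr}\Bigr)^2\bigl(2(-1)^{uv}\bigr)^m,
\]
since the sum is the $m$th power of \eqref{four}. Now use \eqref{block}.
\end{proof}

\subsection{Proof of Theorem~\ref{formula}}
By \eqref{regular} and \eqref{block}, $\tau$ takes the value $d(\bnu)^2/D$ on
the identity of $\cY^\bnu$. Substitute Lemmas~\ref{branch} and~\ref{handle}
into Theorem~\ref{trace}, and recall that $\sum_iq(a_i)q(b_i)=p(\Sigma)$. We
obtain
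\[
\cH_n(\Sigma;\bmu^1,\dots,\bmu^k)=2^{\tchi/2}\sum_{\bnu\in\SP(n)}
(-1)^{p(\Sigma)\ell(\bnu)}\Bigl(\frac{d(\bnu)}{D}\Bigr)^{2-2g}
\prod_jf^\bnu_{\bmu^j}.
\]
Since $D=2^nn!$ and $\tchi=n\chi(\Sigma)+\sum_j(\ell(\bmu^j)-n)$, this is
Theorem~\ref{formula}. Theorem~\ref{unramified} is the case $k=0$. \qed

\begin{example}\label{three}
Let $n=3$. Then $Q_{(3)}=\frac43p_1^3+\frac23p_3$ and
$Q_{(2,1)}=\frac43p_1^3-\frac43p_3$. The corresponding values of $d(\bnu)^2$
are $32$ and $16$, and those of $f^\bnu_{(3)}$ are $2$ and $-4$. For the
sphere with $k$ points of profile $(3)$, the formula gives
\[
\frac{2+(-2)^k}{18}.
\]
For $k=0,1,2$ this is $\frac16,0,\frac13$. These values count, respectively,
the trivial cover, no cover, and the cover $z\mapsto z^3$. Without the factor
$2^{\ell(\bmu)-n}$ in \eqref{fdef}, the last value would be $\frac1{48}$.
\end{example}

\begin{remark}
The gluing theorem of \cite{LP} follows from Theorem~\ref{formula} by
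orthogonality of characters, as noted in \cite[\S3]{Lee}. So it too acquires
an elementary proof.
\end{remark}

\section{The Spin Hurwitz TQFT}\label{tqft}

We now deduce Theorem~\ref{theory}. The formula writes $\cH_n$ as a sum of
invertible theories, so no averaging over covers is needed. The description of
spin TQFTs by such summands is that of \cite[\S2]{G}.

We use the spin cobordism hypothesis, proved by Carqueville and Szegedy
\cite{CS}: \emph{a fully dualizable object of a symmetric monoidal
$2$-category, with a trivialization of the square of its Serre automorphism,
is the value at the point of a fully extended two-dimensional spin theory.} A
finite-dimensional semisimple superalgebra $A$ is fully dualizable, and its
Serre automorphism is the dual bimodule $A^*$. The circles $S^1_{per}$ and
$S^1_{ap}$ are the traces of the identity and of the inverse Serre
automorphism of the point. Their values are therefore $A$ modulo
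supercommutators and the supercentre of $A$, respectively.

\subsection{Invertible theories}
For $\lambda\in\C^\times$, the \emph{Euler theory} $E_\lambda$ assigns $\C$ to
all manifolds of dimension $0$ and $1$. To a $2$-morphism $S\colon M_0\to M_1$
it assigns $\lambda^{\chi(S)-\chi(M_0)}$. This is a spin TQFT because the
exponent is additive under disjoint union and under both compositions.

\begin{lemma}
There is a spin TQFT $T$ such that $T(pt)=\Cl_1$, $T(S^1_{ap})$ is an even
line, $T(S^1_{per})$ is an odd line, and $T(\Sigma)=(-1)^{p(\Sigma)}$.
\end{lemma}

\begin{proof}
The form $\tau(xy)$ identifies $\Cl_1^*$ with the bimodule $\Cl_1$ twisted by
the grading involution. Its square is trivial, so there is a theory $T$ with
$T(pt)=\Cl_1$. The supercentre of $\Cl_1$ is spanned by $1$, and the quotient
by supercommutators is spanned by $\eta_1$. This gives the values on circles.

As $T(S^1_{ap})$ is a one-dimensional Frobenius algebra, $T(S^2)\neq0$. After
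tensoring with an Euler theory we may assume $T(S^2)=1$. Then $T$ is
multiplicative under connected sum, and so is $(-1)^p$. It remains to compare
the two on tori.

Up to isomorphism there are two spin tori, one of each parity. The trace of
the identity of a circle $C$ is a torus, on which $T$ gives the superdimension
of $T(C)$. For $C=S^1_{ap}$ the value is $1$, and the torus is even because
$q(C)=0$. For $C=S^1_{per}$ the value is $-1$, so this must be the other
torus.
\end{proof}

\subsection{Proof of Theorem~\ref{theory}}
For $\bnu\in\SP(n)$ put $Z^\bnu=E_\lambda\otimes T^{\otimes m}$, with
$\lambda=2^{-n/2}d(\bnu)/n!$ and $m$ as in \eqref{block}. Its values on
$S^1_{ap}$ and $S^1_{per}$ are lines of degrees $0$ and $\ell(\bnu)\bmod 2$,
and
\[
Z^\bnu(\Sigma)=2^{-n\chi(\Sigma)/2}(-1)^{p(\Sigma)\ell(\bnu)}
\left(\frac{d(\bnu)}{n!}\right)^{\chi(\Sigma)}.
\]
Its value $\Cl_m$ at the point is Morita equivalent to $\cY^\bnu$. Passing to
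an equivalent functor, we may assume $Z^\bnu(pt)=\cY^\bnu$.

Let $Z_n$ be the direct sum of the $Z^\bnu$. That is, one sums over all
labellings of the connected components of a manifold by $\SP(n)$, and applies
$Z^\bnu$ to the components labelled $\bnu$. Then $Z_n$ has the required values
on the point and on the circles.

Let $e_\bnu\in Z^\bnu(S^1_{ap})$ be the vector defined by the disc, and set
\[
\delta_\bmu=2^{(\ell(\bmu)-n)/2}\sum_{\bnu\in\SP(n)}f^\bnu_\bmu\,e_\bnu .
\]
These vectors form a basis, since the matrix $(f^\bnu_\bmu)$ is invertible.
The surface $\Sigma$ with $k$ discs removed is connected, so it carries a
single label $\bnu$, and inserting $e_\bnu$ fills in a disc. Its value on
$\delta_{\bmu^1}\otimes\dots\otimes\delta_{\bmu^k}$ is therefore
\[
2^{\sum_j(\ell(\bmu^j)-n)/2}\sum_{\bnu\in\SP(n)}Z^\bnu(\Sigma)
\prod_jf^\bnu_{\bmu^j}.
\]
By Theorem~\ref{formula}, this equals $\cH_n(\Sigma;\bmu^1,\dots,\bmu^k)$.
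\qed

\end{document}
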